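\documentclass{amsart}
\usepackage{amssymb}
\newtheorem*{thmstar}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\cL}{\mathcal L}
\newcommand{\cLE}{\mathcal L_{\mathrm E}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\bbS}{\mathbb S}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\UU}{\operatorname{U}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Dff}{\operatorname{Dff}}
\newcommand{\Rp}{\operatorname{Rp}}
\newcommand{\DD}{\operatorname{DD}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}
\title[Fusive loop-spin structures]
{A short proof of the classification of fusive loop-spin structures}
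\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The correspondence of Kottke and Melrose between fusive loop-spin structures
on a spin manifold and Redden's string classes is given a short proof.
Fusive circle bundles are classified by parallel transport in the directions
which sweep out no area, and the action of the central extension of the loop
group is then obtained from the vanishing of a cohomology group. The
definition of a fusive bundle has to include Waldorf's symmetry between
fusion and rotation through $\pi;$ an example shows that the correspondence
is false without it.
\end{abstract}

\maketitle

\section*{Introduction}

Stolz and Teichner \cite{ST} showed that spin structures on an oriented
manifold are the same as orientations of its loop space which respect the
fusion of loops. One degree higher, Waldorf \cite{Wspin} proved that a spin
manifold is string exactly when its loop space has a spin structure with a
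fusion product. Kottke and Melrose \cite{KM} added equivariance under
reparameterization and a strong form of smoothness, `litheness', and
identified the resulting `fusive loop-spin structures' with the cohomology
classes which Redden \cite{Redden} had shown to classify string structures.
Their construction passes through the holonomy of projective unitary bundles,
a Toeplitz model of the central extension and the `blip' map. A parallel
classification, an equivalence of categories for structures equivariant under
all thin homotopies, was then obtained by Waldorf \cite{Wstring} from the
Chern-Simons 2-gerbe, lifting gerbes and the theory of superficial
connections in \cite{WII,WIII}. None of this apparatus is needed below.

Let $M$ be a connected spin manifold of dimension $n\ge5$ and
$\pi:F\longrightarrow M$ its spin frame bundle. Since $G=\Spin(n)$ is
2-connected, the Serre sequence
\[
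0\longrightarrow H^3(M;\bbZ)\overset{\pi^*}\longrightarrow H^3(F;\bbZ)
\longrightarrow H^3(G;\bbZ)\longrightarrow H^4(M;\bbZ)
\]
is exact. The last map takes a generator $\tau$ to $\pm\frac12p_1.$ So the set
\[
\cC(F)=\{\sigma\in H^3(F;\bbZ);\ \sigma\text{ restricts to }\tau
\text{ on the fibers}\}
\]
is an $H^3(M;\bbZ)$ torsor if $\frac12p_1=0$ and is otherwise empty.

\begin{thmstar}
The Dixmier-Douady class of the associated bundle gerbe on $F$ is an
$H^3(M;\bbZ)$-equivariant bijection from the equivalence classes of fusive
loop-spin structures on $M$ onto $\cC(F).$ Moreover, between equivalent
structures there is an equivalence which commutes with oriented
reparameterization.
\end{thmstar}

One correction to the definitions of \cite{KM} is unavoidable. Four
conditions, FB.i)--FB.iv), are imposed there on a fusive circle bundle, and a
figure-of-eight property is said to follow. It does not, and \emph{with these
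four conditions alone the map in the Theorem is not injective}; see
Proposition~\ref{counter}. We therefore include as FB.v) the compatibility of
fusion with rotation through $\pi.$ This is Waldorf's `symmetrizing' condition
\cite{WII}; in later work \cite{KMloop} Kottke and Melrose also make a
figure-of-eight condition part of the definition. Only injectivity depends on
FB.v), and the structures constructed here have all the properties asked for
in \cite{KM}. We also need to be specific about the meaning of litheness for
triples of paths. This is done in Appendix~\ref{lithe}, and \S\ref{symmetry}
shows that the more permissive reading would again make the Theorem false.

The proof rests on one observation. A reparameterization-invariant function
with derivative in $L^2$ is constant under any deformation which sweeps out no
area, so a fusive bundle comes with a canonical parallel transport in these
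`thin' directions. If its gerbe is trivial, transport along the paths
themselves produces a section, and fusion forces this section to be lithe.
Thus fusive bundles are classified by their Dixmier-Douady classes. The action
of the central extension then need not be written down: an isomorphism of the
right shape exists because two classes agree, and it can be made associative
because a complex of differential forms is exact.

Several ingredients are borrowed. The bundles in \S\ref{bundles} are the
transgression bundles of Gaw\c edzki \cite{Gaw} and Brylinski \cite{Bry}, and
the passage back to a gerbe through the pointed path space is Waldorf's
regression \cite{WII}. The recovery of differential forms from thin-invariant
functions goes back to Barrett \cite{Barrett}, see also \cite{SW}. The use of
the $L^2$ derivative to improve invariance is suggested by \cite{KM}, and the
correction of an associator is modelled on the theory of multiplicative gerbes
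\cite{CJMSW}. No result of \cite{KM} or of Waldorf's papers is assumed.

Fusive circle bundles are defined and constructed in \S\ref{bundles} and thin
transport is introduced in \S\ref{thin}. It is applied to fusive sections and
functions in \S\ref{functions} and to the classification of bundles in
\S\ref{regression}. The Theorem is proved in \S\ref{loopspin} and the
counterexamples are in \S\ref{symmetry}. Two short appendices treat lithe
regularity and the basic central extension.

\section{Fusive circle bundles}\label{bundles}

Let $X$ be a connected manifold and $\bbS=\bbR/2\pi\bbZ.$ We write $\cL X$ for
the smooth loops, $\cLE X=H^1(\bbS;X)$ for the loops of finite energy and
$\cI^{[k]}X$ for the $k$-tuples of smooth paths $[0,1]\longrightarrow X$ with
common initial point and common terminal point. A pair $(\gamma_1,\gamma_2)$
is identified with the loop which runs along $\gamma_1$ on $[0,\pi]$ and along
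the reversed path $\bar\gamma_2$ on $[\pi,2\pi].$ So
$\cL X\subset\cI^{[2]}X\subset\cLE X,$ and the rotation $R_\pi$ takes
$(\gamma_1,\gamma_2)$ to $(\bar\gamma_2,\bar\gamma_1).$ A triple of paths is a
map from the theta graph $\Theta,$ which has two vertices and three edges. The
semigroups $\Rp^\pm$ of monotone reparameterizations of $\bbS$ of degree
$\pm1$ contain the diffeomorphisms $\Dff^\pm$ as dense subsets.

\begin{definition}\label{fusive}
A circle bundle $D$ over $\cLE X$ is \emph{fusive} if it has the following
structure.
\begin{enumerate}
\item[FB.i)] It has local trivializations with lithe transition functions.
\item[FB.ii)] There is a lithe associative isomorphism
$\Phi:D_{\gamma_1,\gamma_2}\otimes D_{\gamma_2,\gamma_3}\longrightarrow
D_{\gamma_1,\gamma_3}$ over $\cI^{[3]}X,$ which we write as a product.
\item[FB.iii)] There is a lithe action
$A(r):D_{l\circ r}\longrightarrow D_l^{\pm1},$ $r\in\Rp^\pm.$ Near each loop
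there is an \emph{invariant trivialization}, a lithe section $T$ with
$A(r)T(l\circ r)=T(l)$ for $r\in\Dff^+$ near the identity.
\item[FB.iv)] $\Phi$ commutes with $A$ when the three paths are subjected to
independent oriented reparameterizations of $[0,1].$
\item[FB.v)] $A(R_\pi)(d\cdot d')=A(R_\pi)d'\cdot A(R_\pi)d$ for
$d\in D_{\gamma_1,\gamma_2}$ and $d'\in D_{\gamma_2,\gamma_3}.$
\end{enumerate}
An isomorphism, section or $\UU(1)$-valued function is \emph{fusive} if it is
lithe, respects $\Phi$ and commutes with the action of $\Rp^+.$
\end{definition}

Tensor products and inverses of fusive bundles are fusive, as are pull-backs
under smooth maps of the underlying manifolds. The product defines an
isomorphism
$\iota:D_{\gamma_2,\gamma_1}\longrightarrow D_{\gamma_1,\gamma_2}^{-1},$ since
$D_{\gamma,\gamma}$ has a unique idempotent, and any isomorphism respecting
$\Phi$ commutes with $\iota.$

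Let $\cP$ be the space of smooth paths starting at a point $x_0\in X.$ The
restriction of $(D,\Phi)$ to $\cP^{[2]}$ is a bundle gerbe over $X$ in the
sense of Murray \cite{Murray}. To find its class, take a locally finite good
cover $\{V_a\}$ of $X,$ smooth families of paths $p_a(x)\in\cP$ ending at
$x\in V_a$ and smooth sections $\lambda_{ab}$ of $D_{p_a,p_b}.$ Then
\begin{equation}
\lambda_{ab}\lambda_{bc}=g_{abc}\lambda_{ac},\qquad
\DD(D)=[g]\in H^3(X;\bbZ).
\label{DD}\end{equation}
This is the restriction to $\{x_0\}\times X$ of the class defined in the same
way on $X^2$ by free paths, so it does not depend on $x_0.$ It is additive,
natural under pull-back and unchanged by continuous isomorphisms respecting
$\Phi.$

\begin{proposition}\label{exist}
Every $\sigma\in H^3(X;\bbZ)$ is the class of a fusive circle bundle on which
the reflection $\theta\mapsto-\theta$ acts as $\iota.$
\end{proposition}

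\begin{proof}
The image of a loop, or of a triple of paths, of finite energy has zero
2-dimensional Hausdorff measure, and hence covering dimension at most one
\cite[Ch.~VII]{HW}. Its \v Cech cohomology therefore vanishes in degrees above
one. This cohomology is the direct limit of that of its neighborhoods
\cite[\S6.6]{Spanier}, so $\sigma$ vanishes on one of them.

Represent $-\sigma$ by a smooth $\UU(1)$-valued cocycle $g_{abc}$ and choose
1-forms with $\theta_{ab}+\theta_{bc}-\theta_{ac}=d\log g_{abc}.$ A
\emph{twisted bundle} $N$ over an open set $U$ consists of circle bundles with
connection $(N_a,\nabla_a)$ over $U\cap V_a$ and isomorphisms
$h_{ab}:N_b\longrightarrow N_a$ with
\[
h_{ab}h_{bc}=g_{abc}h_{ac},\qquad h_{ab}^*\nabla_a-\nabla_b=\theta_{ab}.
\]
One exists whenever $\sigma|_U=0:$ the $N_a$ are a trivialization of a gerbe
with vanishing class \cite{Murray} and the connections come from a partition
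of unity. For two twisted bundles the $N_a\otimes(N'_a)^{-1}$ patch to an
ordinary circle bundle with connection, $N/N',$ over $U\cap U'.$

Define $D$ to have a section $T_N$ over $\cLE U$ for each twisted bundle, with
\[
T_{N'}=\hol(N/N')\,T_N\quad\text{over }\cLE(U\cap U').
\]
The sets $\cLE U$ are open and reparameterization-invariant, and each triple
of paths lies in one of the $U.$ Holonomy is lithe and multiplicative under
fusion, and is preserved or inverted by $\Rp^\pm.$ So we may set
\[
T_N(\gamma_1,\gamma_2)T_N(\gamma_2,\gamma_3)=T_N(\gamma_1,\gamma_3),\qquad
A(r)T_N(l\circ r)=T_N(l)^{\pm1},
\]
after which FB.i)--FB.v) and the statement about reflection are immediate.

It remains to find the class. Suppose $x_0\in V_0$ and for $\gamma\in\cP$
ending at $x\in V_a$ set $J_{a,\gamma}=N_{a,x}\otimes N_{0,x_0}^{-1}.$ Here
$N$ is any twisted bundle defined near $\gamma,$ different choices being
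identified by parallel transport in $N/N'$ along $\gamma.$ For two paths
ending at $x,$ each $N$ gives an evident element of
$J_{a,\gamma}\otimes J_{a,\gamma'}^{-1},$ and these elements transform as the
$T_N$ do. Thus $D_{\gamma,\gamma'}=J_{a,\gamma}\otimes J_{a,\gamma'}^{-1}$
with $\Phi$ the contraction. If $j_a$ is a section of $J_{a,p_a}$ over $V_a$
then $\lambda_{ab}=j_a\otimes(h_{ab}j_b)^{-1}$ satisfies
$\lambda_{ab}\lambda_{bc}=g_{abc}^{-1}\lambda_{ac},$ so $\DD(D)=\sigma.$
\end{proof}

\section{Thin deformations}\label{thin}

A vector field $v$ along a path, loop or tuple of paths $l$ is \emph{thin} if
$v(t)$ and $\dot l(t)$ are linearly dependent for every $t.$ The thin vectors
at $l$ form a linear space. A smooth family, parameterized by a cube, is thin
if all its derivatives with respect to the parameters are thin. For instance a
family is thin if each of its paths has the form $q\circ r_u$ with $q$ fixed.

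\begin{lemma}\label{thinlemma}
Let $f$ be a lithe function on an open subset of $H^1(Z;X),$ where $Z=\bbS$ or
$\Theta.$ Suppose $df_l(\phi\dot l)=0$ whenever $l$ is smooth on each edge and
$\phi$ is a smooth function supported away from the vertices. Then
$df_l(v)=0$ for all thin $v.$
\end{lemma}

\begin{proof}
The derivative is the pairing with $f'(l)\in L^2,$ and the hypothesis says that
$\langle f'(l),\dot l\rangle=0$ almost everywhere. Apply this, in local
coordinates on $X,$ to $l+\epsilon w$ with $w$ supported in a short arc. On
the set where $\dot l=0$ it gives $\langle f'(l+\epsilon w),\dot w\rangle=0,$
and letting $\epsilon\to0$ gives $\langle f'(l),\dot w\rangle=0$ there. Since
$w$ is arbitrary, $f'(l)=0$ almost everywhere on this set. Off it, a thin
vector is a multiple of $\dot l.$
\end{proof}

Let $D$ be fusive. The Lemma applies to the ratio of two invariant
trivializations. By FB.iv) it also applies to the function on triples which
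represents $\Phi$ in invariant trivializations. This gives the first two of
the following facts, and the third comes from FB.iii).
\begin{enumerate}
\item[T.i)] Each thin vector at a point of $\cI^{[2]}X$ has a canonical lift to
$D,$ the one tangent to the invariant trivializations. Over a thin family these
lifts form a flat connection. Its \emph{parallel} sections are those which are
locally constant in invariant trivializations.
\item[T.ii)] $\Phi$ respects the lifts of thin vectors.
\item[T.iii)] For $r\in\Dff^+,$ $A(r)$ takes invariant trivializations to
invariant trivializations. If $l$ is smooth and $r_u$ is a path in $\Dff^+$
starting at the identity, then parallel transport along $l\circ r_u$ is
$A(r_u)^{-1}.$
\end{enumerate}

Next consider small loops. In coordinates centered at a point of $X$ set
\[
W_\delta=\Big\{l\in\cLE X;\ \sup|l|<\delta,\ \int|\dot l|^2<\delta\Big\}.
\]
These sets are a neighborhood base of the constant loop. They are preserved by
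restricting a pair of paths to a subinterval, at the ends of which they agree,
and rescaling to $[0,1].$

\begin{lemma}\label{local}
Suppose $f:W_\delta\cap\cI^{[2]}X\longrightarrow\UU(1)$ is smooth and constant
along thin families. There is a smooth field $B$ of bilinear forms on
$\{|x|<\delta\}$ such that, for $(\gamma,\gamma)\in W_\delta$ and $v$
supported in $(0,1),$
\[
\omega_\gamma(v):=\frac1i\frac{d}{d\epsilon}\Big|_{\epsilon=0}
\log f(\gamma+\epsilon v,\gamma)=\int_0^1B_{\gamma(t)}(v(t),\dot\gamma(t))\,dt.
\]
\end{lemma}

\begin{proof}
At a constant path $\omega$ vanishes, since $x+\epsilon\phi\eta$ is a thin
family for a function $\phi$ and a fixed vector $\eta,$ and such $\phi\eta$
span the variations. If $v$ is supported inside a subinterval then
$\omega_\gamma(v)$ is unchanged by restricting $\gamma$ and $v$ to it and
rescaling, since shrinking the interval is a thin deformation of
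$(\gamma+\epsilon v,\gamma).$

Choose $\chi\in C_c^\infty(0,1)$ with integral $1.$ For small $h>0,$ writing
$v=h^{-1}\int\chi((\cdot-t)/h)\,v\,dt$ gives
\[
\omega_\gamma(v)=\int h^{-1}\omega_{\gamma(t+h\,\cdot)}
\big(\chi\,v(t+h\,\cdot)\big)\,dt
\]
with $t$ ranging over a fixed compact subinterval of $(0,1).$ The factor
multiplying $h^{-1}$ is smooth in $(t,h)$ and vanishes at $h=0.$ Because
$\omega$ vanishes at all constant paths, its $h$-derivative there is
$B_{\gamma(t)}(v(t),\dot\gamma(t)),$ where
\[
B_x(\eta,\xi)=\frac d{dh}\Big|_{h=0}\omega_{x+h\xi\,\cdot}(\chi\eta).
\]
This is bilinear in $(\eta,\xi)$ and smooth in $x.$ Now let $h\to0.$
\end{proof}

\section{Fusive sections and functions}\label{functions}

The next result allows us to ignore litheness when constructing sections.

\begin{proposition}\label{regular}
A smooth section $s$ of a fusive bundle $D$ over $\cI^{[2]}X$ which respects
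$\Phi$ and is parallel along thin families extends to a fusive section.
\end{proposition}

\begin{proof}
By T.iii), $s$ is $\Dff^+$-invariant on smooth loops. Let $T$ be an invariant
trivialization near $l_0\in\cLE X$ and consider the 1-form
$\vartheta=-i\,d\log(s/T)$ on the smooth loops near $l_0.$

Fix a point $t_0\in\bbS$ and an invariant trivialization $T_1$ on a set
$W_\delta$ centered at $l_0(t_0).$ Let $I$ be a short closed arc around $t_0$
and let $r\in\Dff^+$ map $[0,\pi]$ affinely onto $I.$ Write
$l\circ r=(\gamma,\gamma'),$ so $\gamma$ is $l|_I$ rescaled. If $I$ is short
enough then $(\gamma,\gamma)\in W_\delta$ for all $l$ near $l_0.$ Let $T_2$ be
the trivialization near $l_0\circ r$ obtained from $T$ through $A(r).$ Then
\[
T_1(\gamma_1,\gamma_2)T_2(\gamma_2,\gamma_3)=
\varphi(\gamma_1,\gamma_2,\gamma_3)T_2(\gamma_1,\gamma_3)
\]
defines a lithe function $\varphi$ near $(\gamma,\gamma,\gamma').$ For $v$
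supported inside $I,$ differentiate the identity
$s(\gamma+\epsilon v,\gamma')=s(\gamma+\epsilon v,\gamma)s(\gamma,\gamma')$
and apply Lemma~\ref{local} to $s/T_1.$ The result is
\begin{equation}
\vartheta_l(v)=\int_IB(v,\dot l)\,dt
-i\,(d\log\varphi)_{(\gamma,\gamma,\gamma')}(v\circ r,0,0).
\label{key}\end{equation}

The right side extends continuously to $l\in\cLE X,$ with values in $L^2.$ By
a partition of unity on $\bbS$ so does $\vartheta.$ Integrating $\vartheta$
along segments in a coordinate ball extends $s/T$ to a function satisfying
L.i) of Appendix~\ref{lithe}, and \eqref{key} continues to hold. This formula
also shows that the extension is smooth on piecewise smooth loops, and that
its $k$-th derivative is a Dirac section near any $(t_1,\dots,t_k)$ with $t_1$
inside $I$ and no $t_j$ in $\partial I.$ Given the $t_j$ we are free to choose
$I$ in this way, so L.ii) holds.

The extended section is thus lithe and $\Dff^+$-invariant. So it is
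$\Rp^+$-invariant by continuity, and parallel along thin families by T.i). It
therefore agrees with $s$ on all of $\cI^{[2]}X,$ since a pair of paths is
joined to a smooth loop by a thin family which makes both paths constant near
their ends. In particular it respects $\Phi.$
\end{proof}

For a 1-form $\beta$ on $X$ the function $\exp(i\int_l\beta)$ is fusive, with
logarithmic derivative $i\int d\beta(v,\dot l).$ There is a converse at the
level of derivatives.

\begin{lemma}\label{curvature}
For each fusive function $f$ there is a closed 2-form $B$ on $X$ with
$d\log f_l(v)=i\int_{\bbS}B(v,\dot l).$
\end{lemma}

\begin{proof}
Apply \eqref{key} to the trivial bundle, with $s=f$ and $\varphi=1.$ The
formula determines the local tensors $B,$ so they patch. Invariance of $f$
gives $B(\xi,\xi)=0.$ The exterior derivative of $\int B(v,\dot l)$ is
$\int dB(v,w,\dot l),$ and its vanishing for all $l,$ $v$ and $w$ gives $dB=0.$
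\end{proof}

Suppose now that $G$ acts on $X.$ The face maps
$G^{p+1}\times X\longrightarrow G^p\times X,$ which omit the first entry,
multiply adjacent entries or apply the last entry to $X,$ define a
differential $\delta$ on forms and on fusive functions. In low degrees
\[
\delta k(g,l)=\frac{k(l)}{k(gl)},\qquad
\delta b(g_1,g_2,l)=\frac{b(g_2,l)\,b(g_1,g_2l)}{b(g_1g_2,l)}.
\]
We use two standard facts about the complex
$(\Omega^q(G^\bullet\times X),\delta).$ If $X=F$ then $G^p\times F$ is the
$(p+1)$-fold fiber product of $F$ over $M,$ and the complex is exact in all
degrees $p\ge1$ \cite[\S8]{Murray}. If $X$ is a point, its cohomology in
degree $p$ is the continuous cohomology $H^{p-q}(G;S^q\mathfrak g^*)$
\cite{Bott}, which vanishes for $p\ne q$ since $G$ is compact.

\begin{proposition}\label{acyclic}
Let $f$ be a fusive function on $\cL(G^p\times X)$ with $\delta f=1,$ where
either $X=F$ and $p\ge1,$ or $X$ is a point and $p\ge2.$ Then $f=\delta b$ for
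a fusive function $b.$
\end{proposition}

\begin{proof}
Embed $X$ in each $G^p\times X$ at the identity of $G^p.$ On $X$ all the face
maps are the identity. So for odd $p,$ $f=\delta f=1$ on $\cL X.$ For even
$p$ we arrange that $f=1$ on $\cL X$ by dividing by $\delta f_0,$ where $f_0$
is the pull-back of $f|_{\cL X}$ under the projection
$G^{p-1}\times X\longrightarrow X.$

Since $G$ is 2-connected, restriction to $X$ is an isomorphism on cohomology
in degrees up to two. The 2-form of Lemma~\ref{curvature} pulls back to zero
on $X,$ so it is $d\beta$ for some $\beta$ which also pulls back to zero. Then
$f\exp(-i\int\beta)$ is locally constant and equals $1$ on $\cL X,$ which
meets every component of the loop space. Thus $f=\exp(i\int\beta).$

As $\delta f=1,$ the form $\delta\beta$ is closed. It pulls back to zero on
$X,$ so $\delta\beta=du$ with $u|_X=0.$ The function $\delta u$ is constant
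and vanishes on $X,$ hence is zero. By exactness for $q=0$ and $q=1,$ first
$u=\delta u'$ and then $\beta-du'=\delta\alpha.$ Take $b=\exp(i\int\alpha).$
\end{proof}

\section{Regression}\label{regression}

\begin{theorem}\label{classify}
Two fusive circle bundles over $\cLE X$ with the same Dixmier-Douady class are
related by a fusive isomorphism.
\end{theorem}

\begin{proof}
Taking the quotient of the two bundles, we may suppose that $\DD(D)=0$ and must
find a section as in Proposition~\ref{regular}. We do this first for pairs of
paths starting at $x_0.$

\smallskip
\emph{Pointed paths.} Choose the $\lambda_{ab}$ in \eqref{DD} so that $g=1.$
Multiplication by them patches the bundles $D_{\gamma,p_a(\gamma(1))}$ to a
smooth circle bundle $J$ over $\cP,$ and $\Phi$ induces an associative product
\begin{equation}
D_{\gamma,\gamma'}\otimes J_{\gamma'}\longrightarrow J_\gamma
\quad\text{over }\cP^{[2]}.
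\label{J}\end{equation}

We claim that thin vectors on $\cP$ can be lifted to $J,$ linearly and
smoothly, so that \eqref{J} respects the lifts. For $x$ in a small open subset
of $X$ choose a smooth family $p(x)\in\cP,$ with $p(x)$ equal to $x$ on
$[\frac12,1],$ and a section of $J$ near these paths. Fix a function $\chi$
supported in $(\frac12,1]$ with $\chi(1)=1.$ If $\gamma$ ends at $x$ and $v$
is thin at $\gamma,$ then $(v,\chi v(1))$ is thin at $(\gamma,p(x)).$ Lift it
to $J_\gamma=D_{\gamma,p(x)}\otimes J_{p(x)}$ using T.i) on the first factor
and the chosen section on the second. By T.ii), applied to the triples
$(\gamma,\gamma',p(x)),$ these lifts are respected by \eqref{J}. This remains
so when they are combined using a partition of unity on $X,$ evaluated at the
common terminal point. The claim follows, and $J$ has a connection over each
thin family.

Fix an element of $J$ over the constant path and let $e(\gamma)\in J_\gamma$
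be its transport along the thin family $t\mapsto\gamma(t\,\cdot).$ This is a
smooth section of $J.$ To see that it is parallel along any thin family
$\gamma_u,$ it suffices to show that the connection is flat over the thin
family $\gamma_{u,t}=\gamma_u(t\,\cdot),$ since this is constant at $t=0.$ The
terminal point map $(u,t)\mapsto\gamma_u(t)$ has rank at most one. On the
dense open set where the rank is locally constant it factors locally as
$\zeta(\rho(u,t)),$ with $\rho$ real-valued and $\zeta$ a smooth curve, which
we may extend so that $\zeta(0)=x_0$ and $\rho>0.$ The paths
$\zeta_\rho=\zeta(\rho\,\cdot)$ form a thin family in $\cP$ and, as bundles
with connection,
\[
J_{\gamma_{u,t}}=D_{\gamma_{u,t},\,\zeta_{\rho(u,t)}}\otimes
J_{\zeta_{\rho(u,t)}}.
\]
The first factor is flat by T.i) and the second is pulled back from an
interval. So the curvature vanishes on a dense set, and hence everywhere.

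Now $s_0(\gamma,\gamma')e(\gamma')=e(\gamma)$ defines a smooth section $s_0$
of $D$ over $\cP^{[2]}$ which respects $\Phi$ and is parallel along thin
families in $\cP^{[2]}.$

\smallskip
\emph{Free paths.} For pairs of paths which \emph{end} at $x_0$ set
\[
s_1(\gamma,\gamma')=A(R_\pi)s_0(\bar\gamma',\bar\gamma).
\]
This is parallel along thin families of such pairs by T.iii), and respects
$\Phi$ by FB.v), which is used only here. We claim that
\begin{equation}
s_0(w,w')=s_1(w,w')
\label{agree}\end{equation}
if $w$ and $w'$ are closed paths at $x_0$ which are constant near their ends.
Both sides respect $\Phi,$ so it is enough to take $w'$ constant. Then
$l=(w,w')$ is a smooth loop equal to $x_0$ on $[-\pi,0],$ and its rotations
$l(\cdot-u),$ $0\le u\le\pi,$ form a thin family in $\cP^{[2]}.$ Since $s_0$
is parallel along it, T.iii) gives $s_0(l)=A(R_\pi)s_0(l\circ R_\pi),$ which
is \eqref{agree}.

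Fix a smooth map $\kappa:[0,1]\longrightarrow[0,1]$ equal to $0$ near $0$ and
to $1$ near $1.$ Given $(q,q')\in\cI^{[2]}X,$ choose a path $p$ from $x_0$ to
the initial point and a path $p'$ from the terminal point to $x_0.$ Let $w$
run along $p\circ\kappa,$ $q\circ\kappa$ and $p'\circ\kappa$ in successive
thirds of $[0,1],$ and define $w'$ in the same way from $q'.$ The rescaled
restrictions of $(w,w')$ to the intervals
\[
[t_0,t_1],\qquad 0\le t_0\le\tfrac13,\quad\tfrac23\le t_1\le1,
\]
form a thin family. It joins $(w,w')$ to $(q\circ\kappa,q'\circ\kappa),$ and
linear interpolation between $\kappa$ and the identity continues it thinly to
$(q,q').$ Define $s(q,q')$ to be the transport of \eqref{agree} through these
families.

By flatness $t_0$ and $t_1$ may be moved in either order. If $t_1$ is moved
first, the first stage produces a value of $s_0$ on a pair not involving $p'.$
If $t_0$ is moved first, it produces a value of $s_1$ on a pair not involving
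$p.$ So $s(q,q')$ depends on neither choice.

The section $s$ is smooth, since locally $p$ and $p'$ can be chosen to depend
smoothly on the end-points, and it respects $\Phi$ by T.ii). Finally, let
$(q_u,q'_u)$ be a thin family. Take $p_u$ to be a fixed path to $q_0(0)$
followed by the track of the initial point up to time $u,$ the two joined
smoothly using $\kappa,$ and choose $p'_u$ similarly. Then all the families
above remain thin when $u$ is included as a parameter. As $s_0(w_u,w'_u)$ is
parallel in $u,$ so is $s(q_u,q'_u)$ by T.i).
\end{proof}

\section{Fusive loop-spin structures}\label{loopspin}

Let $E$ be the basic central extension of $\cL G.$ This is a fusive circle
bundle with $\DD(E)=\tau$ and a lithe associative multiplication
$E_g\otimes E_{g'}\longrightarrow E_{gg'}$ which commutes with $\Phi$ and $A.$
Any model with these properties will do. One is constructed in
Appendix~\ref{extension}, where it is also shown that reflection always acts
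on $E$ as $\iota.$ We write $m:G\times F\longrightarrow F$ for the action.

\begin{definition}[\cite{KM}, \S5]
A \emph{fusive loop-spin structure} is a fusive circle bundle $D$ over
$\cLE F$ with a lithe isomorphism
\[
\mu:E_g\otimes D_l\longrightarrow D_{gl}\quad\text{over }\cL(G\times F)
\]
which is associative with respect to the multiplication on $E$ and commutes
with $\Phi$ and with $A(r)$ for all $r\in\Rp^\pm.$ An \emph{equivalence} is a
lithe isomorphism of circle bundles which intertwines $\mu$ and $\Phi.$
\end{definition}

\begin{proof}[Proof of the Theorem]
Since $G$ is 2-connected,
$H^3(G\times F;\bbZ)=H^3(G;\bbZ)\oplus H^3(F;\bbZ).$ Restricting to the two
factors shows that
\begin{equation}
\sigma\in\cC(F)\iff m^*\sigma=\pi_1^*\tau+\pi_2^*\sigma.
\label{primitive}\end{equation}
For a loop-spin structure, $\mu$ shows that $\sigma=\DD(D)$ satisfies this
identity. So $\DD$ maps equivalence classes into $\cC(F).$

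\smallskip
\emph{Surjectivity.} Given $\sigma\in\cC(F),$ take $D$ from
Proposition~\ref{exist}. By \eqref{primitive} and Theorem~\ref{classify} there
is a fusive isomorphism
$\mu_0:\pi_1^*E\otimes\pi_2^*D\longrightarrow m^*D.$ Its failure to be
associative is the fusive function $f$ on $\cL(G^2\times F)$ given by
\[
\mu_0(e_1\otimes\mu_0(e_2\otimes d))=f(g_1,g_2,l)\,\mu_0(e_1e_2\otimes d),
\qquad e_j\in E_{g_j},\ d\in D_l.
\]
Comparing the two ways to rebracket $e_1(e_2(e_3d))$ as $(e_1e_2e_3)d$ gives
$\delta f=1.$ By Proposition~\ref{acyclic}, $f=\delta b,$ and then
$\mu=b^{-1}\mu_0$ is fusive and associative. It commutes with $\iota,$ which
is the action of a reflection on both $E$ and $D,$ so it commutes with $\Rp^-$
as well. Thus $(D,\mu)$ is a fusive loop-spin structure with class $\sigma.$

\smallskip
\emph{Injectivity.} If $(D,\mu)$ and $(D',\mu')$ have the same class,
Theorem~\ref{classify} gives a fusive isomorphism $S:D\longrightarrow D'.$ Then
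\[
\mu'(e\otimes Sd)=b(g,l)\,S\mu(e\otimes d),\qquad e\in E_g,\ d\in D_l,
\]
defines a fusive function $b,$ and $\delta b=1$ since both actions are
associative. By Proposition~\ref{acyclic}, $b=\delta k,$ and $k^{-1}S$
intertwines $\mu$ and $\mu'.$ It is an equivalence which commutes with
$\Rp^+.$

\smallskip
\emph{Equivariance.} A class in $H^3(M;\bbZ)$ is represented by a fusive
bundle $K$ over $\cLE M,$ unique up to fusive isomorphism. It acts by
$(D,\mu)\mapsto(D\otimes\pi^*K,\mu\otimes\Id),$ and this adds $\pi^*\DD(K)$ to
the class.
\end{proof}

\section{The symmetry condition}\label{symmetry}

Condition FB.v) is preserved by fusive isomorphisms. So the proof above shows
that it is necessary and sufficient for a structure satisfying the other
conditions to be equivalent, compatibly with oriented reparameterization, to
the one constructed from its class. Nor can it be avoided by weakening the
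notion of equivalence.

\begin{proposition}\label{counter}
Suppose FB.v) is omitted from Definition~\ref{fusive}. Then the manifold
$M=(S^1\times S^4)\#(S^2\times S^3)$ has two fusive loop-spin structures with
the same class in $\cC(F)$ between which there is not even a continuous
isomorphism respecting $\Phi.$
\end{proposition}

\begin{proof}
Since $M$ is stably parallelizable and $H^4(M;\bbZ)$ has no torsion,
$\frac12p_1=0$ and there is a fusive loop-spin structure $D.$ Let
$\nu\in H^1(M;\bbZ)$ and $\eta\in H^2(M;\bbZ)$ be generators. They come from
different summands, so $\eta\nu=0.$ Let $n(l)\in\bbZ$ be the value of $\nu$ on
a loop and let $h(l)$ be the holonomy of a connection with Chern class $\eta.$

Let $K$ be the trivial circle bundle over $\cLE M,$ with the trivial action of
reparameterizations and with $\Phi$ given by multiplication by
\[
h(\gamma_1,\gamma_2)^{n(\gamma_2,\gamma_3)}.
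\]
This is lithe and invariant. It is associative because $h$ is multiplicative
and $n$ is additive under fusion. So $K$ satisfies FB.i)--FB.iv) and
$D\otimes\pi^*K$ is a loop-spin structure in the wider sense.

If the $p_a$ are local sections of the free path space over $M^2,$ then
$h_{ab}=h(p_a,p_b)$ and $n_{ab}=n(p_a,p_b)$ are \v Cech cocycles representing
$\pm(\eta_2-\eta_1)$ and $\pm(\nu_2-\nu_1),$ the subscripts indicating the
factor of $M^2.$ The cocycle of the gerbe of $K$ over $M^2$ is their cup
product $h_{ab}^{n_{bc}},$ so its class is
\[
\pm(\eta_2-\eta_1)(\nu_2-\nu_1)=\mp(\eta_1\nu_2+\eta_2\nu_1).
\]
This vanishes on $\{x_0\}\times M,$ so $D$ and $D\otimes\pi^*K$ have the same
class in $\cC(F).$ However it is non-zero on $M^2,$ and remains so on $F^2$
since the fiber is 2-connected. Hence $\pi^*K$ has no continuous section
respecting $\Phi.$
\end{proof}

It is equally necessary that the derivative of $\Phi$ have no delta functions
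at the vertices of $\Theta.$ To see this take a function $\phi$ and a 1-form
$\alpha$ on $M$ and set
\[
f(l)=\exp\Big(i\big(\phi(l(0))+\phi(l(\pi))\big)
\Big(\int_l\alpha\Big)^2\Big).
\]
If such delta functions were allowed, the trivial bundle $K$ with product
$f(\gamma_1,\gamma_3)/f(\gamma_1,\gamma_2)f(\gamma_2,\gamma_3)$ would be
fusive, with class zero. For a lithe section $s$ of $\pi^*K$ respecting the
product, $f/s$ would be multiplicative under fusion. The coefficient
$i(\int_l\alpha)^2d\phi$ of the delta function at $0$ in its logarithmic
derivative would then be additive, which in general it is not.

\appendix
\section{Lithe regularity}\label{lithe}

We recall the notion from \cite{KM} in the form used above. Let $Z$ be $\bbS$
or $\Theta,$ and use the coordinates on $H^1(Z;X)$ given by the exponential
map along a map which is smooth on each edge. A function $f$ on an open subset
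is \emph{lithe} if two conditions hold.
\begin{enumerate}
\item[L.i)] It is $C^1$ and $df_l(v)=\int_Z\langle f'(l),v\rangle,$ where
$f'(l)\in L^2$ depends continuously on $l.$
\item[L.ii)] For each finite set $S\subset Z,$ containing the vertices if
$Z=\Theta,$ it is smooth on the Fr\'echet manifold of maps which are smooth up
to $S$ from each side, and its derivatives there are Dirac sections. That is,
the $k$-th derivative is a finite sum of terms
\[
\int_{Z^j}K(l;t_1,\dots,t_j)\big(\partial^{m_1}v_1(t_{\nu(1)}),\dots,
\partial^{m_k}v_k(t_{\nu(k)})\big)\,dt.
\]
Here $\nu:\{1,\dots,k\}\longrightarrow\{1,\dots,j\}$ is surjective and the
multilinear form $K$ is smooth in the $t$'s up to $S,$ depending continuously
on $l.$
\end{enumerate}
The case of triples is not spelled out in \cite{KM}. We have treated the
vertices of $\Theta$ as the break points of a piecewise smooth loop are
treated there, so the derivative has no term supported at them. The Dirac
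condition is local on $Z^k,$ by a partition of unity. Smoothness on these
Fr\'echet manifolds may be tested on finite-dimensional families \cite{KrM}.

Sections and isomorphisms are lithe if they are given by lithe functions in
trivializations. All that is used of the litheness of $A$ is that $A(r)$ is
lithe for each $r\in\Dff^+$ and that $A$ is continuous. For the bundles of
Proposition~\ref{exist} it is constant in the trivializations.

By the chain rule litheness is preserved by products and quotients, by
composition with smooth maps of $X$ and diffeomorphisms of $\bbS,$ and by
pull-back from loops to triples. The function $\int_l\beta$ is lithe, since
its derivative is $\int d\beta(v,\dot l)$ and its higher derivatives are
single integrals of the same kind. So is the holonomy of a circle bundle with
connection. Indeed, as in the proof of Proposition~\ref{exist} the bundle is
trivial near the image of any loop, and its holonomy there is
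$\exp(i\int_l\beta).$

\section{Basic central extension}\label{extension}

\begin{proposition}
The basic central extension of $\cL G$ has a model $E$ with the properties
listed in \S\ref{loopspin}. In any such model reflection acts as $\iota,$ and
FB.v) follows from the other conditions.
\end{proposition}

\begin{proof}
Take $E$ with class $\tau$ from Proposition~\ref{exist}. Multiplication on $G$
pulls $\tau$ back to $\pi_1^*\tau+\pi_2^*\tau,$ so Theorem~\ref{classify}
gives a fusive isomorphism $E_g\otimes E_{g'}\longrightarrow E_{gg'}.$ Its
associator is a fusive function on $\cL(G^3)$ annihilated by $\delta.$ It is
removed as in \S\ref{loopspin}, now using Proposition~\ref{acyclic} with $X$ a
point and $p=3.$ The resulting multiplication commutes with $\iota,$ hence
with $\Rp^-,$ and makes $E$ a central extension of $\cL G.$

Pull the gerbe back under a generator $S^3\longrightarrow G$ of $\pi_3(G)$
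which sends both poles to the identity, and use the meridians as paths over
the two hemispheres. The transition bundle over the equator is then the
pull-back of $E$ under the adjoint map $S^2\longrightarrow\cL G,$ so has
degree $\pm1.$ Thus $c_1(E)$ generates $H^2(\cL G;\bbZ),$ and this
characterizes the basic extension, with the sign fixed by $\tau$
\cite[\S4.4]{PS}.

In any model, the ratio of the reflection to $\iota$ is a smooth character of
$\cL G,$ and the ratio of the two sides of FB.v) is a smooth character of
$\cI^{[3]}G.$ Both groups are connected with perfect Lie algebras, so both
characters are trivial.
\end{proof}

\end{document}
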